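\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,slashed}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\slashed{D}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\haken}{\mathbin{\lrcorner}}
\newcommand{\Scal}{\mathrm{Scal}^g}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title[A short proof of the twistorial estimate]{A short proof of the twistorial eigenvalue estimate for Dirac operators with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the twistorial integral formula of Agricola, Becker-Bender and Kim, and of the resulting eigenvalue estimate and its equality case, for compact spin manifolds with parallel skew torsion $T$. The operator $D^g+\frac14T$ is the Dirac operator of a non-metric spinor connection whose energy differs from that of the characteristic connection by an algebraic term. The Riemannian argument for Friedrich's inequality then applies unchanged. The only curvature identity needed is the classical Schr\"odinger-Lichnerowicz formula.
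\end{abstract}
\maketitle

\section{Introduction \& summary}
\noindent
The subject of this note is the spectrum of the operator
\[
\D\ =\ D^g+\tfrac14\,T
\]
on a compact spin manifold $(M^n,g)$ carrying a metric connection $\nabla^c$ with parallel skew torsion $T$. Here $D^g$ is the Riemannian Dirac operator; for the role of $\D$ in the study of special geometries, see \cite{Ag06}. Agricola, Becker-Bender and Kim \cite{ABK} extended Friedrich's inequality \cite{Fr80} to this setting. If $\mu_{\max}^2$ is the largest eigenvalue of $T^2$ on spinors, they show that every eigenvalue $\lambda$ of $\D^2$ satisfies
\begin{equation}\tag{$*$}
\lambda\ \geq\ \frac{n}{4(n-1)}\Scal_{\min}+\frac{n(n-5)}{8(n-3)^2}\|T\|^2+\frac{n(4-n)}{4(n-3)^2}\,\mu_{\max}^2 .
\end{equation}
The bound and its equality case are read off from their main theorem, an integral formula \cite[Thm.~3.2]{ABK}.

Their proof works with a line of metric connections $\nabla^s$ and their Dirac operators $D^s$. It starts from Bismut's Schr\"odinger-Lichnerowicz formula for every $s$ (\cite{Bi89}, \cite{AF04a}). It then completes the square in $(D^{s/3})^2-\frac1n(D^s)^2$ to produce a third Dirac operator, and solves for the value of $s$ that makes this operator equal to $\D$. Finally, it eliminates $dT$ through a structure equation for parallel torsion. The detour arises because $\D$ is the Dirac operator of one connection, while $\D^2$ involves the Laplacian of another.

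This mismatch disappears if one allows a connection that is not metric. We use
\begin{equation}\tag{$**$}
\hn_X\psi\ :=\ \nabla^c_X\psi+\frac{1}{2(n-3)}\,(X\wedge T)\cdot\psi .
\end{equation}
The constant is the one for which the Dirac operator of $\hn$ is $\D$. The added term is symmetric and parallel, so it changes $\int|\nabla^c\psi|^2$ only by an algebraic term. The integral formula is then just the orthogonal splitting of $\hn\psi$ into its Dirac and twistor parts. The proof involves no family of operators, no completion of squares and no $dT$. It does not quote Bismut's formula either: the one special case we need is derived in a few lines.

Several ingredients have appeared before. The right hand side of $(**)$ occurs inside the twistor equation of \cite[Lemma~5.1]{ABK}, where it is obtained after the estimate and is not used to prove it. The twistor proof of Friedrich's inequality that we imitate is in \cite{Hi98}, \cite{Se98}. Agricola, Friedrich and Kassuba \cite{AFK08} deform $\nabla^c$ by anticommutators $X\cdot S+S\cdot X$ with $S$ symmetric, which keeps the connection metric; $(**)$ uses the commutator of $X$ and $T$ instead. Non-metric spinor connections are familiar from positive energy arguments in supergravity \cite{GH82}. Closest in method is the work of Gutowski and Papadopoulos \cite{GP21}. They derive integral identities and eigenvalue bounds from the Riemannian formula for the connections $\nabla^g_X+k_1T\cdot X+k_2\,X\haken T$, a family that contains $(**)$. We claim neither this family nor the general strategy. Our contribution is the proof that results from writing one particular member as a symmetric perturbation of $\nabla^c$.

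\medskip
In all that follows, $(M^n,g)$ is a closed connected Riemannian spin manifold, and $n\geq4$ as in \cite{ABK}. For a $3$-form $T$, the connection $\nabla^s_XY=\nabla^g_XY+2s\,T(X,Y,-)$ acts on the spinor bundle $\Sigma M$ by
\[
\nabla^s_X\psi\ =\ \nabla^g_X\psi+s\,(X\haken T)\cdot\psi .
\]
We put $\nabla^c:=\nabla^{1/4}$ and assume $\nabla^cT=0$.

Section \ref{sec.univ} compares $\nabla^c$ with the Levi-Civita connection. Section \ref{sec.tw} proves the integral formula (Theorem \ref{thm.main}) and the estimates with their equality cases. Section \ref{sec.red}, which the main proof does not use, applies the same idea to local products. The Clifford identities are verified in Appendix \ref{app}.

\section{The universal formula}\label{sec.univ}
\noindent
Let $\langle\,,\rangle$ be the real part of the Hermitian product on spinors and $|\cdot|$ the pointwise norm. For a local orthonormal frame $e_1,\ldots,e_n$, write $\nabla_i:=\nabla_{e_i}$ and
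\[
\tau_i:=e_i\haken T,\qquad \omega_i:=e_i\wedge T,\qquad \|T\|^2:=\sum_{i<j<k}T(e_i,e_j,e_k)^2 .
\]
On spinors, $e_i$ and $\tau_i$ are skew-symmetric, while $T$ and $\omega_i$ are symmetric. Moreover (Appendix \ref{app}),
\begin{gather}
e_iT=\omega_i-\tau_i,\qquad \sum_i e_i\tau_i=3T,\qquad \sum_i e_i\omega_i=(3-n)T,\label{lin}\\
\sum_i|\tau_i\psi|^2=|T\psi|^2+2\|T\|^2|\psi|^2,\qquad
\sum_i|\omega_i\psi|^2=(n-5)|T\psi|^2+2\|T\|^2|\psi|^2.\label{quad}
\end{gather}
In particular, $D^c:=\sum_ie_i\nabla^c_i$ satisfies $D^g=D^c-\frac34T$ and $\D=D^c-\frac12T$. We shall use the classical Schr\"odinger-Lichnerowicz formula \cite{Li63} in the form
\begin{equation}\label{SL}
\int_M|D^g\psi|^2-|\nabla^g\psi|^2\ =\ \frac14\int_M\Scal|\psi|^2 .
\end{equation}
The parallelism of $T$ enters the integral formula only through the next lemma.

\begin{lem}\label{lem.div}
Every spinor field $\psi$ satisfies $\displaystyle\int_M\sum_i\langle\nabla^c_i\psi,\omega_i\psi\rangle=0$.
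\end{lem}
\begin{proof}
Define a vector field $V$ by $g(V,X)=\langle\psi,(X\wedge T)\psi\rangle$. Since $T$ is skew, $g(\nabla^g_XV,X)=g(\nabla^c_XV,X)$. Since $T$ is parallel and $X\wedge T$ is symmetric, the latter equals $2\langle\nabla^c_X\psi,(X\wedge T)\psi\rangle$. So the integrand is $\frac12\operatorname{div}V$.
\end{proof}

The following identity is known (\cite{Bi89}, \cite{AF04a}; see \cite{Ch17} for an approach through the Ricci tensor). We include its proof to keep the argument self-contained.

\begin{thm}[Universal formula]\label{thm.univ}
For every spinor field $\psi$,
\[
\int_M|\D\psi|^2\ =\ \int_M|\nabla^c\psi|^2+\tfrac14\Scal|\psi|^2+\tfrac18\|T\|^2|\psi|^2-\tfrac14|T\psi|^2 .
\]
\end{thm}
\begin{proof}
Insert $\D=D^c-\frac12T$, $D^g=D^c-\frac34T$ and $\nabla^g_i=\nabla^c_i-\frac14\tau_i$, and use \eqref{quad}:
\begin{align*}
|\D\psi|^2-|D^g\psi|^2&=\tfrac12\langle D^c\psi,T\psi\rangle-\tfrac5{16}|T\psi|^2,\\
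|\nabla^g\psi|^2-|\nabla^c\psi|^2&=-\tfrac12\sum_i\langle\nabla^c_i\psi,\tau_i\psi\rangle+\tfrac1{16}|T\psi|^2+\tfrac18\|T\|^2|\psi|^2 .
\end{align*}
By \eqref{lin}, $\langle D^c\psi,T\psi\rangle=\sum_i\langle\nabla^c_i\psi,(\tau_i-\omega_i)\psi\rangle$. When the two lines are added, the only term on the right that contains a derivative is therefore $-\frac12\sum_i\langle\nabla^c_i\psi,\omega_i\psi\rangle$. Integrate, and apply Lemma \ref{lem.div} and \eqref{SL}.
\end{proof}

A formally self-adjoint operator is determined by its quadratic form. Hence
\begin{equation}\label{op}
\D^2\ =\ (\nabla^c)^*\nabla^c+\tfrac14\Scal+\tfrac18\|T\|^2-\tfrac14T^2 .
\end{equation}
As $T$ is parallel, its norm and its eigenvalues $\mu$ are constant, and $\nabla^c$ preserves the orthogonal splitting $\Sigma M=\bigoplus_\mu\Sigma_\mu$ into eigenbundles. By \eqref{op}, so does $\D^2$, as first noted in \cite{AF04b}.

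\section{The twistorial eigenvalue estimate}\label{sec.tw}
\noindent
Any connection $\nabla$ on $\Sigma M$, metric or not, has a Dirac operator and a twistor operator,
\[
D\psi=\sum_ie_i\nabla_i\psi,\qquad P\psi=\sum_ie_i\otimes\big(\nabla_i\psi+\tfrac1n\,e_iD\psi\big).
\]
Expanding the square gives the pointwise identity
\begin{equation}\label{pyth}
|P\psi|^2+\tfrac1n|D\psi|^2\ =\ |\nabla\psi|^2 .
\end{equation}
Adding a term $X\cdot A$ to $\nabla_X$, with $A$ an endomorphism, replaces $D$ by $D-nA$ and so leaves $P$ unchanged. We denote the twistor operator of $\nabla^s$ by $P^s$, and we fix
\[
b:=\frac1{2(n-3)},\qquad s:=\frac14+b=\frac{n-1}{4(n-3)},\qquad \hn_i=\nabla^c_i+b\,\omega_i .
\]

\begin{lem}\label{lem.hat}
The Dirac operator of $\hn$ is $\D$, its twistor operator is $P^s$, and
\[
\int_M|\hn\psi|^2\ =\ \int_M|\nabla^c\psi|^2+b^2\big[(n-5)|T\psi|^2+2\|T\|^2|\psi|^2\big].
\]
\end{lem}
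\begin{proof}
By \eqref{lin}, $\sum_ie_i\hn_i=D^c+b(3-n)T=\D$ and $\hn_i=\nabla^s_i+b\,e_iT$. This proves the first two claims. In $\int|\nabla^c\psi+b\,\omega\psi|^2$ the mixed term vanishes by Lemma \ref{lem.div}, and the last term is given by \eqref{quad}.
\end{proof}

\begin{thm}[Twistorial integral formula, {\cite[Thm.~3.2]{ABK}}]\label{thm.main}
If $\nabla^cT=0$ and $s=\frac{n-1}{4(n-3)}$, then every spinor field $\psi$ satisfies
\begin{align*}
\int_M\langle\D^2\psi,\psi\rangle\ =\ &\frac n{n-1}\int_M|P^s\psi|^2+\frac n{4(n-1)}\int_M\Scal|\psi|^2\\
&+\frac{n(n-5)}{8(n-3)^2}\|T\|^2\int_M|\psi|^2+\frac{n(4-n)}{4(n-3)^2}\int_M\langle T^2\psi,\psi\rangle .
\end{align*}
\end{thm}
\begin{proof}
Integrate \eqref{pyth} for $\hn$, and insert Lemma \ref{lem.hat} and Theorem \ref{thm.univ}:
\[
\int_M|P^s\psi|^2+\tfrac1n|\D\psi|^2
=\int_M|\D\psi|^2-\tfrac14\Scal|\psi|^2-\big[\tfrac18-2b^2\big]\|T\|^2|\psi|^2+\big[\tfrac14+(n-5)b^2\big]|T\psi|^2 .
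\]
The two brackets equal $\frac{(n-1)(n-5)}{8(n-3)^2}$ and $\frac{(n-1)(n-4)}{4(n-3)^2}$. Solve for $\int|\D\psi|^2=\int\langle\D^2\psi,\psi\rangle$.
\end{proof}

To obtain constant scalar curvature in the limiting case, one has to know that an eigenspinor cannot vanish on an open set. This point is left implicit in \cite{ABK}. It follows from \eqref{op} and Aronszajn's theorem \cite{Ar57}: on a connected manifold, a smooth solution of $\nabla^*\nabla\psi=B\psi$, with $B$ a smooth endomorphism, is zero as soon as it vanishes on a non-empty open set.

\begin{cor}[Estimate in $\Sigma_\mu$]\label{cor.mu}
Let $\lambda_\mu$ be the smallest eigenvalue of $\D^2$ on $\Sigma_\mu$, with eigenspinor $\psi$. Then
\[
\lambda_\mu\ \geq\ \frac{n}{4(n-1)}\Scal_{\min}+\frac{n(n-5)}{8(n-3)^2}\|T\|^2+\frac{n(4-n)}{4(n-3)^2}\,\mu^2\ =:\ \beta_\tw(\mu).
\]
Equality is equivalent to $\Scal$ being constant and $P^s\psi=0$.
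\end{cor}
\begin{proof}
Theorem \ref{thm.main} gives
\[
\big(\lambda_\mu-\beta_\tw(\mu)\big)\int_M|\psi|^2=\frac n{n-1}\int_M|P^s\psi|^2+\frac n{4(n-1)}\int_M(\Scal-\Scal_{\min})|\psi|^2 .
\]
Both integrands on the right are non-negative, and $\psi\neq0$ on a dense set.
\end{proof}

\begin{cor}[Estimate in $\Sigma M$]\label{cor.all}
The smallest eigenvalue $\lambda$ of $\D^2$, with eigenspinor $\psi$, satisfies $(*)$. Equality is equivalent to the three conditions that $\Scal$ is constant, $P^s\psi=0$ and $T^2\psi=\mu_{\max}^2\psi$.
\end{cor}
\begin{proof}
For $n\geq5$, $\beta_\tw(\mu)$ is strictly decreasing in $\mu^2$. For $n=4$, the form $T$ is decomposable, so $\mu^2=\|T\|^2$ for all $\mu$. In both cases the right hand side of $(*)$ is $\min_\mu\beta_\tw(\mu)$, and the minimum is attained exactly when $\mu^2=\mu^2_{\max}$. Each non-zero component of $\psi$ in some $\Sigma_\mu$ is an eigenspinor with eigenvalue $\lambda=\lambda_\mu$. Apply Corollary \ref{cor.mu} to these components.
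\end{proof}

The proof has some further consequences.
\begin{enumerate}
\item By Lemma \ref{lem.hat}, the twistor equation $P^s\psi=0$ reads
\[
\nabla^c_X\psi+\frac1{2(n-3)}(X\wedge T)\cdot\psi+\frac1n\,X\cdot\D\psi\ =\ 0 .
\]
Theorem \ref{thm.main} also amounts to the operator identity
\[
\D^2=\frac n{n-1}(P^s)^*P^s+\frac{n}{4(n-1)}\Scal+\frac{n(n-5)}{8(n-3)^2}\|T\|^2+\frac{n(4-n)}{4(n-3)^2}T^2,
\]
which computes $\D^2$ on twistor spinors. This recovers both parts of \cite[Lemma~5.1]{ABK}.

\item For a section $\psi$ of $\Sigma_\mu$, no integration is needed in Lemma \ref{lem.div}. Indeed, $\nabla^c_i\psi$ lies in $\Sigma_\mu$, whereas $\omega_i\psi=\frac12(\mu-T)e_i\psi$ is orthogonal to $\Sigma_\mu$. Hence \eqref{pyth} yields
\[
\frac1n|\D\psi|^2\ \leq\ |\nabla^c\psi|^2+\frac{(n-5)\mu^2+2\|T\|^2}{4(n-3)^2}\,|\psi|^2
\]
at every point. The twistorial estimate is thus the universal formula combined with a pointwise Cauchy-Schwarz inequality.

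\item If $T$ is an arbitrary $3$-form, put $\theta:=\sum_ie_i\wedge\nabla^c_iT$. Then $\operatorname{div}V$ acquires the extra term $\langle\theta\psi,\psi\rangle$, and the integral in Lemma \ref{lem.div} equals $-\frac12\int\langle\theta\psi,\psi\rangle$. Nothing else changes. So Theorem \ref{thm.main} remains true with $\|T\|^2$ under the integral sign and $\frac n{4(n-3)}\int\langle\theta\psi,\psi\rangle$ added on the right.
\end{enumerate}

\section{Manifolds with reducible holonomy}\label{sec.red}
\noindent
Suppose now, as in \cite[Section~7]{ABK}, that the tangent bundle is an orthogonal sum of $\nabla^c$-parallel distributions $\T_a$ of rank $n_a$, and that $T=\sum_aT_a$ with $T_a\in\Lambda^3(\T_a)$. Each $T_a$ is then $\nabla^c$-parallel. The $T_a$ anticommute, so $|T\psi|^2=\sum_a|T_a\psi|^2$. In an adapted frame, set
\[
\D_a\ :=\ \sum_{e_i\in\T_a}e_i\nabla^g_i+\tfrac14T_a\ =\ \sum_{e_i\in\T_a}e_i\nabla^c_i-\tfrac12T_a .
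\]

\begin{prop}\label{prop.red}
For any integers $N_a\geq\max(n_a,4)$ and any spinor field $\psi$,
\begin{align*}
\int_M|\D\psi|^2-\sum_a\frac{|\D_a\psi|^2}{N_a}\ \geq\ &\frac14\int_M\Scal|\psi|^2\\
&+\sum_a\frac{N_a-1}{8(N_a-3)^2}\int_M(N_a-5)\|T_a\|^2|\psi|^2-2(N_a-4)|T_a\psi|^2 .
\end{align*}
\end{prop}
\begin{proof}
Fix $a$ and put $b_a:=1/(2N_a-6)$. By \eqref{lin} in dimension $n_a$,
\[
\D_a\psi\ =\ \sum_{e_i\in\T_a}e_i\big(\nabla^c_i\psi+b_a(e_i\wedge T_a)\psi\big)-(N_a-n_a)\,b_aT_a\psi .
\]
Regard the right hand side as a sum of $N_a$ spinors, $N_a-n_a$ of them equal to $-b_aT_a\psi$, and apply the Cauchy-Schwarz inequality. The mixed term integrates to zero by the proof of Lemma \ref{lem.div}, with $T_a$ in place of $T$ and $V$ projected to $\T_a$. With \eqref{quad} in dimension $n_a$, we obtain
\[
\frac1{N_a}\int_M|\D_a\psi|^2\ \leq\ \int_M\sum_{e_i\in\T_a}|\nabla^c_i\psi|^2+b_a^2\big[(N_a-5)|T_a\psi|^2+2\|T_a\|^2|\psi|^2\big].
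\]
Sum over $a$ and subtract from Theorem \ref{thm.univ}.
\end{proof}

The distributions are also $\nabla^g$-parallel, so the $\D_a$ are formally self-adjoint. They anticommute pairwise: for $X\in\T_a$, $Y\in\T_{a'}$ and $a\neq a'$, the Riemannian curvature $R^g(X,Y)$ vanishes, $\nabla^g_XT_{a'}=0$, and $X$ anticommutes with $T_{a'}$. Hence $\D^2=\sum_a\D_a^2$.

If $N:=\max_an_a\geq4$, the choice $N_a=N$ now gives $(*)$ with $n$ replaced by $N$. This is the inequality of \cite[Thm.~7.1]{ABK}, whose equality case we do not revisit. If all $n_a\geq4$, the choice $N_a=n_a$ gives a version with torsion of the symmetric Riemannian inequality \cite[Thm.~7.2]{ABK}, in terms of operators $\D_a^2$ that commute with $\D^2$.

\appendix
\section{Proof of the Clifford identities}\label{app}
\noindent
Our conventions are $e_ie_j+e_je_i=-2\delta_{ij}$ and $X\cdot T=X\wedge T-X\haken T$. The adjoint of a $q$-form $\phi$ acting on spinors is $(-1)^{q(q+1)/2}\phi$. Moving $e_i$ past a monomial of degree $q$ produces the sign $(-1)^{q-1}$ if $e_i$ occurs in the monomial, and $(-1)^q$ otherwise. Therefore
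\[
2\omega_i=e_iT-Te_i,\qquad -2\tau_i=e_iT+Te_i,\qquad \sum_ie_i\,\phi\,e_i=(-1)^q(2q-n)\,\phi .
\]
In particular $\sum_ie_iTe_i=(n-6)T$, and \eqref{lin} follows.

A monomial $e_ie_je_k$ with $i<j<k$ has square $1$. Two distinct such monomials anticommute unless they share exactly one index, and in that case their product has degree $4$. So $T^2-\|T\|^2$ is a $4$-form, whence $\sum_ie_iT^2e_i=(8-n)T^2-8\|T\|^2$. It follows that
\[
\sum_i(e_iT\pm Te_i)^2\ =\ 2(n-6)T^2\pm\big[(8-2n)T^2-8\|T\|^2\big].
\]
The two signs give $-\sum_i\tau_i^2=T^2+2\|T\|^2$ and $\sum_i\omega_i^2=(n-5)T^2+2\|T\|^2$, which is \eqref{quad}.

\begin{thebibliography}{AFK08}
\bibitem[Ag06]{Ag06} I.~Agricola, \emph{The Srn\'{\i} lectures on non-integrable geometries with torsion}, Arch. Math. (Brno) 42 (2006), 5--84.
\bibitem[ABK13]{ABK} I.~Agricola, J.~Becker-Bender, H.~Kim, \emph{Twistorial eigenvalue estimates for generalized Dirac operators with torsion}, Adv. Math. 243 (2013), 296--329. Statements are numbered as in arXiv:1208.2031.
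\bibitem[AF04a]{AF04a} I.~Agricola, Th.~Friedrich, \emph{On the holonomy of connections with skew-symmetric torsion}, Math. Ann. 328 (2004), 711--748.
\bibitem[AF04b]{AF04b} I.~Agricola, Th.~Friedrich, \emph{The Casimir operator of a metric connection with skew-symmetric torsion}, J. Geom. Phys. 50 (2004), 188--204.
\bibitem[AFK08]{AFK08} I.~Agricola, Th.~Friedrich, M.~Kassuba, \emph{Eigenvalue estimates for Dirac operators with parallel characteristic torsion}, Diff. Geom. Appl. 26 (2008), 613--624.
\bibitem[Ar57]{Ar57} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem[Bi89]{Bi89} J.-M.~Bismut, \emph{A local index theorem for non-K\"ahler manifolds}, Math. Ann. 284 (1989), 681--699.
\bibitem[Ch17]{Ch17} I.~Chrysikos, \emph{A new $\frac12$-Ricci type formula on the spinor bundle and applications}, arXiv:1703.04121.
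\bibitem[Fr80]{Fr80} Th.~Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten, Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. 97 (1980), 117--146.
\bibitem[GH82]{GH82} G.~W.~Gibbons, C.~M.~Hull, \emph{A Bogomolny bound for general relativity and solitons in $N=2$ supergravity}, Phys. Lett. B 109 (1982), 190--194.
\bibitem[GP21]{GP21} J.~Gutowski, G.~Papadopoulos, \emph{Eigenvalue estimates for multi-form modified Dirac operators}, J. Geom. Phys. 160 (2021), arXiv:1911.02281.
\bibitem[Hi98]{Hi98} O.~Hijazi, \emph{Twistor operators and eigenvalues of the Dirac operator}, in: Quaternionic structures in mathematics and physics (Trieste, 1994), SISSA, 1998, 151--174.
\bibitem[Li63]{Li63} A.~Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci. Paris 257 (1963), 7--9.
\bibitem[Se98]{Se98} U.~Semmelmann, \emph{A short proof of eigenvalue estimates for the Dirac operator on Riemannian and K\"ahler manifolds}, in: Differential Geometry and Applications (Brno, 1998), 137--140.
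\end{thebibliography}
\end{document}
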